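\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\LL{{\mathcal L}}
\def\TT{{\mathcal T}}
\def\WW{{\mathcal W}}
\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Truncated Toeplitz operators and finitely many complex symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that four complex symmetries characterize the truncated Toeplitz operators on a model space, unless the inner function is singular and comes from a single point mass. In that case no finite number suffices. The number four cannot be lowered. For singular inner functions, the characterization of Bercovici and Timotin used infinitely many symmetries.
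\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be an inner function on the unit disc. Compressing multiplication operators to the model space $K_u=H^2\ominus uH^2$ produces the truncated Toeplitz operators, whose general theory goes back to Sarason \cite{Sa}; see \cite{GMR} for an exposition. The bounded ones form a space $\TT_u$. Each of them is complex symmetric, in the sense of \cite{GPu}, for the natural conjugation of $K_u$. The same is true of its compression to $K_v$, for every inner divisor $v$ of $u$.

Kli\'s-Garlicka, \L anucha, and Ptak \cite{KLP} conjectured that these symmetries characterize $\TT_u$, and verified this for several classes of Blaschke products. Bercovici and Timotin \cite{BT} proved the conjecture for all $u$. They use two of the symmetries when $u$ has a zero, and an infinite sequence of them when $u$ is singular. We know of no later improvement of this count.

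We prove here that infinitely many symmetries are needed precisely when $u$ is the singular function given by one point mass, and in that case we find all the families of symmetries that characterize $\TT_u$. For every other singular inner function four symmetries are enough, and two never are. Four is optimal: three symmetries fail, however they are chosen, whenever the singular measure has porous support, for instance when the support is finite or is the middle-thirds Cantor set. On the other hand, three suffice for some singular functions. We do not decide between three and four for every singular measure, but we show that the answer can change under a homeomorphism of the circle. These results are collected in Theorem~\ref{th:main}.

\section{Notation and preliminaries}

We write $\bbD$ for the unit disc, $\bbT$ for its boundary, and $z$ for the identity function. The spaces $H^2$ and $H^\infty$ are regarded as subspaces of $L^2=L^2(\bbT)$, and $S$ is multiplication by $z$ on $H^2$. Inner functions that differ by a constant factor are identified. The standard facts about model spaces used below can be found in \cite{GMR}.

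Let $u$ be a nonconstant inner function and let $P_u$ be the orthogonal projection onto $K_u$. The conjugation $C_uf=u\overline{zf}$ of $L^2$ preserves $K_u$, and $K_u=\{f\in H^2:C_uf\in H^2\}$. An operator $A\in\LL(K_u)$ is \emph{$C_u$-symmetric} if $A^*=C_uAC_u$. It belongs to $\TT_u$ if, for some $\varphi\in L^2$, we have $Af=P_u(\varphi f)$ for all bounded $f\in K_u$. The space
\[
K_u^0=\{f\in K_u:zf\in K_u\}=\{f\in K_u:(C_uf)(0)=0\}
\]
is the orthogonal complement of $S^*u$ in $K_u$, and $Jf=C_u(zf)$ defines a conjugation on it. For inner functions $v$ and $w$ we have $K_{wv}=K_w\oplus wK_v$. The Toeplitz operators $T_{\bar\varphi}$, $\varphi\in H^\infty$, leave $K_u$ invariant. If $w$ divides $u$, then $T_{\bar w}$ maps $K_u$ onto $K_{u/w}$, with kernel $K_w$.

A positive singular measure $\nu$ on $\bbT$ determines the inner function
\[
e_\nu(z)=\exp\Big(-\int_\bbT\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big),\qquad z\in\bbC\setminus\supp\nu,
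\]
whose inner divisors are the functions $e_\mu$ with $0\le\mu\le\nu$. Each point of $\bbT\setminus\supp\nu$ is the center of a disc to which all $f\in K_{e_\nu}$ extend analytically, with $|f|\le M\|f\|$ there for some constant $M$. We also use the differentiation theorem for measures \cite[Chapter~2]{Ma}: if $\mu$ is singular, $\sigma\perp\mu$, and $I$ shrinks to $t$ through arcs centered at $t$, then
\begin{equation}\label{eq:diff}
\mu(I)/|I|\to\infty\quad\text{and}\quad\sigma(I)/\mu(I)\to0\qquad\text{for $\mu$-almost every }t.
\end{equation}

\begin{lemma}\label{le:K0}
\begin{itemize}
\item[(i)] If $\lambda\in\bbT$, $f\in L^2$, and $(z-\lambda)f\in K_u$, then $f\in K_u^0$.
\item[(ii)] Let $u$ be singular, let $wv$ divide $u$, and let $f\in K_v$. Then $wf\in K_u^0$ if and only if $f\in K_v^0$. In particular, if $v$ is nonconstant, every vector in $K_u$ can be moved into $K_u^0$ by adding an element of $wK_v$.
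\end{itemize}
\end{lemma}

\begin{proof}
(i) Both $(z-\lambda)f$ and $(1-\bar\lambda z)C_u(zf)=C_u((z-\lambda)f)$ belong to $H^2$. Since $z-\lambda$ is outer, $f$ and $C_u(zf)$ belong to $H^2$, and thus $f\in K_u^0$.

(ii) We have $C_u(wf)=(u/wv)C_vf$, and $u/wv$ does not vanish at $0$.
\end{proof}

It is convenient to replace operators by bilinear forms. For $A\in\LL(K_u)$ we set
\begin{align*}
B_A(f,g)&=\<Af,C_ug\>,&&f,g\in K_u,\\
D_A(f,g)&=B_A(zf,g)-B_A(f,zg),&&f,g\in K_u^0,
\end{align*}
and we usually omit the subscript. Every bounded bilinear form on $K_u$ equals $B_A$ for exactly one $A$. Given an inner divisor $w$ of $u$, we call $A$ \emph{$w$-symmetric} if its compression to $K_{u/w}$ is $C_{u/w}$-symmetric. Thus $1$-symmetric means $C_u$-symmetric.

\begin{lemma}\label{le:forms}
Let $A\in\LL(K_u)$ and let $w$ be an inner divisor of $u$.
\begin{itemize}
\item[(i)] $A\in\TT_u$ if and only if $D=0$.
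\item[(ii)] The compression of $A$ to $K_{u/w}$ belongs to $\TT_{u/w}$ if and only if $D(f,wg)=0$ for all $f,g\in K_{u/w}^0$.
\item[(iii)] $A$ is $w$-symmetric if and only if $B(f,wg)=B(g,wf)$ for all $f,g\in K_{u/w}$.
\item[(iv)] If $A$ is $1$-symmetric and $w$-symmetric, then $D$ is antisymmetric and
\begin{equation}\label{eq:inv}
B(wf,g)=B(f,wg),\qquad D(wf,g)=D(f,wg),
\end{equation}
for $f,g$ in $K_{u/w}$ and in $K_{u/w}^0$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Theorem 8.1]{Sa} and polarization, $A\in\TT_u$ if and only if $\<Azf,zh\>=\<Af,h\>$ for all $f,h\in K_u^0$. This gives (i), because $D(f,g)=\<Azf,zJg\>-\<Af,Jg\>$. Since $C_{u/w}g=C_u(wg)$, the forms associated with the compression are $B(f,wg)$ and $D(f,wg)$. Now (ii) follows from (i), and (iii) follows because $A^*=C_uAC_u$ is equivalent to the symmetry of $B_A$. Part (iv) is immediate from (iii).
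\end{proof}

\section{Determining families of symmetries}

Operators in $\TT_u$ are $w$-symmetric for every inner divisor $w$ of $u$ \cite{KLP}. We call a set $\WW$ of inner divisors of $u$ \emph{determining} if, conversely, every bounded operator on $K_u$ that is $w$-symmetric for all $w\in\WW$ belongs to $\TT_u$. Let $N(u)$ be the least cardinality of a determining set. In this language, the results of \cite{BT} read as follows.

\begin{theorem}[Bercovici and Timotin]\label{th:BT}
If $u(\lambda)=0$ for some $\lambda\in\bbD$, then the pair $\{1,(z-\lambda)/(1-\bar\lambda z)\}$ is determining. If $u$ is singular, there is a countable determining set.
\end{theorem}

A closed set $\Sigma\subset\bbT$ is \emph{porous at} $t$ if there are arcs $G_k$ disjoint from $\Sigma$ such that $|G_k|\to0$ and $\dist(t,G_k)=O(|G_k|)$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $u$ be a nonconstant inner function.
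\begin{itemize}
\item[(i)] If $u$ has a zero in $\bbD$, then $N(u)=\min\{2,\dim K_u-1\}$.
\item[(ii)] If $u=e_\nu$ and $\supp\nu$ is a single point, then $N(u)=\aleph_0$.
\item[(iii)] If $u=e_\nu$ and $\supp\nu$ has at least two points, then $3\le N(u)\le4$.
\end{itemize}
Both values in {\rm(iii)} occur:
\begin{itemize}
\item[(iv)] $N(u)=4$ if, in addition, $\supp\nu$ is porous at $\nu$-almost every point.
\item[(v)] $N(u)=3$ if $\nu$ has at least two atoms, one of which is an interior point of $\supp\nu$.
\end{itemize}
\end{theorem}

In this section we prove (i) and the lower bound in (iii). The upper bound in (iii) and part (ii) are obtained in the next two sections, and (iv) and (v) in the last one. All our lower bounds come from two constructions.

\begin{lemma}\label{le:points}
Assume that $\dim K_u\ge3$. Let $\lambda\ne\lambda'$ be points of $\bbD$ or, in case $u=e_\nu$, of $\bbT\setminus\supp\nu$. If there is a constant $c$ such that $w(\lambda')=cw(\lambda)$ for all $w\in\WW$, then $\WW$ is not determining.
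\end{lemma}

\begin{proof}
Let $B(f,g)=f(\lambda)g(\lambda')+cf(\lambda')g(\lambda)$. For $w\in\WW$, the expression
\[
B(f,wg)=w(\lambda')\big(f(\lambda)g(\lambda')+f(\lambda')g(\lambda)\big)
\]
is symmetric in $f$ and $g$. Since $\dim K_u\ge3$, there is $h\ne0$ with $h,zh,z^2h\in K_u$. A function in $K_u$ that vanishes at $\lambda$ stays in $K_u$ after division by $z-\lambda$, and likewise for $\lambda'$. We may therefore assume that $h(\lambda)h(\lambda')\ne0$. Then $f=(z-\lambda')h$ and $g=(z-\lambda)h$ lie in $K_u^0$, and $D(f,g)=(\lambda-\lambda')f(\lambda)g(\lambda')\ne0$.
\end{proof}

\begin{lemma}\label{le:divisor}
Let $u$ be singular. If the elements of $\WW$, with at most one exception, are multiples of a nonconstant inner divisor $d$ of $u$, then $\WW$ is not determining.
\end{lemma}

\begin{proof}
Let $w_0$ be the exceptional element, with $w_0=1$ if there is none. If $w_0$ and $d$ have a nonconstant common inner divisor, we replace $d$ by that divisor, and then there is no exception. So we may assume that $w_0$ and $d$ are relatively prime. Choose $h\ne0$ with $h,zh,z^2h\in K_d$, and set
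\[
B(f,g)=\<w_0f,zh\>\<g,zh\>.
\]
Then $B(f,w_0g)$ is symmetric, and $B(f,wg)=0$ whenever $d$ divides $w$. We have
\[
D(f,g)=\<w_0f,h\>\<g,zh\>-\<w_0f,zh\>\<g,h\>,
\]
and $h,zh$ are linearly independent vectors in $K_u^0$. If $D$ were zero, both $T_{\bar w_0}h$ and $T_{\bar w_0}(zh)$ would lie in the one-dimensional space $K_u\ominus K_u^0$. A nontrivial linear combination of $h$ and $zh$ would then belong to $K_{w_0}\cap K_d=\{0\}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i) and of the lower bound in (iii)]
Suppose that $u$ has a zero. If $\dim K_u=1$, every operator belongs to $\TT_u$. If $\dim K_u=2$, the second symmetry in Theorem~\ref{th:BT} holds for all operators and the first does not, so $N(u)=1$. If $\dim K_u\ge3$, Lemma~\ref{le:points} applies to any one-element set, so $N(u)=2$.

Suppose now that $u$ is singular, and let $w_0,w_1$ be two of its inner divisors. We claim that $\varphi=w_1/w_0$ is not injective on $\bbD$. Otherwise $\varphi$ and $1/\varphi$ would both be univalent, hence in $H^{1/3}$ \cite[Theorem 3.16]{Du}. Their boundary values are unimodular, so both would be bounded by $1$, and $\varphi$ would be constant. Thus $\varphi(\lambda)=\varphi(\lambda')$ for some $\lambda\ne\lambda'$, and Lemma~\ref{le:points} applies to $\{w_0,w_1\}$.
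\end{proof}

\section{Singular inner functions}

The proof in \cite{BT} recovers $D$ as a limit, along divisors $w$ tending to $1$, of difference quotients formed from \eqref{eq:inv}. We use the same quotients, but do not pass to the limit. The new point is that, on a suitable subspace, the error made by stopping at a fixed $w$ is a small multiple of $\|D\|$, and not merely of $\|A\|$. Three such estimates will force $D=0$.

Fix $a\in\bbT$ and write $p=a-z$. We say that a positive singular measure $\mu$ is \emph{$\varepsilon$-concentrated at $a$} if it has mass $\varepsilon$ and is supported in $\{\zeta:|\zeta-a|\le\varepsilon\}$. For such a measure we set
\[
R_\mu=\frac{e_\mu-1}{\varepsilon}\,p+(a+z).
\]
The first lemma is a variant of \cite[Lemma 4.1]{BT}.

\begin{lemma}\label{le:R}
As $\varepsilon\to0$, the functions $R_\mu$ tend to $0$ uniformly on compact subsets of $\bbC\setminus\{a\}$ and in $L^2$. The convergence is uniform over all measures $\mu$ that are $\varepsilon$-concentrated at $a$.
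\end{lemma}

\begin{proof}
Write $e_\mu=e^{-h}$, where $h$ is the integral in the definition of $e_\mu$. On compact subsets of $\bbC\setminus\{a\}$ we have $h/\varepsilon\to(a+z)/(a-z)$ and $e_\mu-1=-h+O(\varepsilon^2)$, uniformly in $\mu$. This gives the first assertion. For the second it suffices to check that $|p(e_\mu-1)|\le4\varepsilon$ on $\bbT$. This is clear where $|p|\le2\varepsilon$. Elsewhere on $\bbT$ the function $h$ is purely imaginary, so $|e_\mu-1|\le|h|\le4\varepsilon/|p|$.
\end{proof}

\begin{lemma}\label{le:key}
Let $v=e_\sigma$ be a divisor of $u$, let $a\in\bbT\setminus\supp\sigma$, and let $\delta>0$. There is $\varepsilon_0>0$ with the following property. Suppose that $\mu$ is $\varepsilon$-concentrated at $a$, with $\varepsilon<\varepsilon_0$, and that $w=e_\mu$ divides $u/v$. Then every operator on $K_u$ that is $1$-symmetric and $w$-symmetric satisfies
\[
|D(f,g)|\le\delta\|D\|\,\|f\|\,\|g\|,\qquad f,g\in K_v^0.
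\]
Here $\|D\|$ is the norm of $D$ as a form on $K_u^0$.
\end{lemma}

\begin{proof}
Choose $\rho\in(0,1/4)$ and $M$ so that every $f\in K_v$ is analytic in a neighborhood of the disc $|z-a|\le4\rho$ and bounded on that disc by $M\|f\|$. The constants implied by $\lesssim$ will depend only on $\rho$ and $M$. Assume that $\varepsilon<\rho$, write $R=R_\mu$, and set
\[
\kappa=\|R\|_{L^2}+\sup\{|R(z)|:\rho\le|z-a|\le3\}.
\]
By Lemma~\ref{le:R}, it suffices to prove that $|D(f,g)|\lesssim\kappa\|D\|$ for unit vectors $f,g\in K_v^0$.

Since $pf,pg\in K_{u/w}$, relation \eqref{eq:inv} gives $B((w-1)pf,pg)=B(pf,(w-1)pg)$. The functions $Rf$ and $Rg$ belong to $K_u$, and we obtain
\begin{equation}\label{eq:error}
B(Rf,pg)-B(pf,Rg)=B((a+z)f,pg)-B(pf,(a+z)g)=2aD(f,g).
\end{equation}

We pass to functions of two variables. Write $(\varphi\otimes\psi)(z,\zeta)=\varphi(z)\psi(\zeta)$ and $\varphi\wedge\psi=\varphi\otimes\psi-\psi\otimes\varphi$. For $\Phi\in L^2(\bbT^2)$, let $\|\Phi\|_1$ be the infimum of $\sum\|\varphi_k\|\|\psi_k\|$ over all representations $\Phi=\sum\varphi_k\otimes\psi_k$. This is the trace norm of the integral operator with kernel $\Phi$. For an absolutely convergent representation with $\varphi_k,\psi_k\in K_u$, the number $B(\Phi)=\sum B(\varphi_k,\psi_k)$ is a trace, and thus it depends only on $\Phi$. Define
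\[
\Xi=(R\wedge p)(f\wedge g),\qquad\Gamma(z,\zeta)=\frac{\Xi(z,\zeta)}{z-\zeta}.
\]
Then $\Xi$ is a sum of four elementary tensors over $K_u$. By \eqref{eq:error} and the antisymmetry of $D$,
\begin{equation}\label{eq:Xi}
B(\Xi)=4aD(f,g).
\end{equation}

We claim that $\|\Gamma\|_1\lesssim\kappa$. Multiplication by $\varphi\otimes\psi$ has norm at most $\|\varphi\|_\infty\|\psi\|_\infty$ relative to $\|\cdot\|_1$. Moreover, if $\varphi$ and $\psi$ are analytic near the closure of a disc or annulus $\Omega$, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\frac{(\varphi\wedge\psi)(z,\zeta)}{z-\zeta}=\frac1{2\pi i}\int_{\partial\Omega}\frac{\varphi(\lambda)\psi(\zeta)-\psi(\lambda)\varphi(\zeta)}{(\lambda-z)(\lambda-\zeta)}\,d\lambda,\qquad z,\zeta\in\Omega.
\end{equation}
For fixed $\lambda$, the integrand is an elementary tensor. Divide $\bbT$ into the three sets on which $|z-a|<2\rho$, $2\rho\le|z-a|\le3\rho$, and $|z-a|>3\rho$. This divides $\bbT^2$ into nine rectangles, and we estimate the restriction of $\Gamma$ to each of them. Every rectangle is of one of the following types.
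\begin{itemize}
\item[(a)] Both variables are at distance at most $3\rho$ from $a$. Apply \eqref{eq:cauchy} to $f$ and $g$ on the disc $|\lambda-a|<4\rho$. On the rectangle, $(f\wedge g)/(z-\zeta)$ is a multiplier of norm $\lesssim1$, while $\|R\wedge p\|_1\lesssim\kappa$.
\item[(b)] Both variables are at distance at least $2\rho$ from $a$. Apply \eqref{eq:cauchy} to $R$ and $p$ on the annulus $\rho<|\lambda-a|<3$. On the rectangle, $(R\wedge p)/(z-\zeta)$ is a multiplier of norm $\lesssim\kappa$, while $\|f\wedge g\|_1\le2$.
\item[(c)] We have $|z-a|<2\rho$ and $|\zeta-a|>3\rho$, or the reverse. The expansion $1/(\zeta-z)=\sum_{k\ge0}(z-a)^k(\zeta-a)^{-k-1}$ shows that $1/(z-\zeta)$ is a multiplier of norm at most $1/\rho$ on the rectangle. Also $\|\Xi\|_1\lesssim\|Rf\|+\|Rg\|\lesssim\kappa$, because $f$ and $g$ are bounded by $M$ where $|z-a|\le\rho$, and $|R|\le\kappa$ on the rest of $\bbT$.
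\end{itemize}
This proves the claim.

For almost every $\zeta$, the function $\Gamma(\cdot,\zeta)$ is in $L^2$ and $(z-\zeta)\Gamma(\cdot,\zeta)\in K_u$. Hence $\Gamma(\cdot,\zeta)\in K_u^0$ by Lemma~\ref{le:K0}(i), and the same holds in the other variable. Applying the orthogonal projection onto $K_u^0$ to all factors in a representation of $\Gamma$, we obtain $\Gamma=\sum\varphi_k\otimes\psi_k$ with $\varphi_k,\psi_k\in K_u^0$ and $\sum\|\varphi_k\|\|\psi_k\|\lesssim\kappa$. Then $\Xi=\sum(z\varphi_k\otimes\psi_k-\varphi_k\otimes z\psi_k)$, so that
\[
|B(\Xi)|=\Big|\sum D(\varphi_k,\psi_k)\Big|\lesssim\kappa\|D\|.
\]
Together with \eqref{eq:Xi}, this proves the lemma.
\end{proof}

\begin{theorem}\label{th:four}
If $u=e_\nu$ and $\supp\nu$ has at least four points, then there is a determining set of the form $\{1,w_1,w_2,w_3\}$.
\end{theorem}

\begin{proof}
Choose disjoint closed arcs $I_1,I_2,I_3$ whose interiors have positive $\nu$-measure and whose union does not carry all of $\nu$. Let $d_j=e_{\nu|I_j}$, $\theta_j=d_1d_2d_3/d_j$, and $X_j=K^0_{u/\theta_j}$. We first show that
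\begin{equation}\label{eq:sum}
K_u^0=X_1+X_2+X_3.
\end{equation}
The function $|d_j|$ is bounded below outside any neighborhood of $I_j$, so $\sum|\theta_j|$ is bounded below on $\bbD$. By the corona theorem \cite{Ca}, $\sum\varphi_j\theta_j=1$ for some $\varphi_j\in H^\infty$. Each $f\in K_u^0$ is therefore the sum of the vectors $f_j=T_{\bar\theta_j}T_{\bar\varphi_j}f\in K_{u/\theta_j}$. The function $d=u/d_1d_2d_3$ is nonconstant, and $K_d$ is contained in all three spaces $K_{u/\theta_j}$. By Lemma~\ref{le:K0}(ii), we can transfer elements of $K_d$ from $f_1$ and $f_2$ to $f_3$ so that $f_1$ and $f_2$, and hence also $f_3$, lie in $K_u^0$. This proves \eqref{eq:sum}. By the open mapping theorem, there is a constant $L$ such that the decomposition can be chosen with $\sum\|f_j\|\le L\|f\|$.

By \eqref{eq:diff}, the interior of $I_j$ contains a point $a_j$ such that, for all small $\varepsilon$, some measure $\mu_j\le\nu|I_j$ is $\varepsilon$-concentrated at $a_j$. Take $\varepsilon$ so small that Lemma~\ref{le:key} applies for $j=1,2,3$, with $v=u/d_j$, $w=w_j=e_{\mu_j}$, and $\delta=1/(2L^2)$.

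Let $A$ be $w$-symmetric for $w=1,w_1,w_2,w_3$. Given $i,k\in\{1,2,3\}$, pick $j\notin\{i,k\}$. Both $X_i$ and $X_k$ are contained in $K^0_{u/d_j}$, so the restriction of $D$ to $X_i\times X_k$ has norm at most $\delta\|D\|$. It follows that $\|D\|\le L^2\delta\|D\|=\|D\|/2$. Thus $D=0$ and $A\in\TT_u$.
\end{proof}

\section{Point masses}

The measures not covered by Theorem~\ref{th:four} consist of one, two, or three atoms. Fix distinct points $a,b\in\bbT$, and set $p=a-z$ and $q=\gamma(b-z)$, where the constant $\gamma$ is chosen so that $x=q/p$ maps $\bbD$ onto the upper half-plane. For $t,s>0$, the functions
\[
E_t=e^{itx},\qquad F_s=e^{-is/x}
\]
are the singular inner functions given by point masses at $a$ and at $b$, respectively. With $c=\gamma(b-a)\ne0$, we have
\begin{equation}\label{eq:pq}
B(qf,pg)-B(pf,qg)=cD(f,g),\qquad f,g\in K_u^0.
\end{equation}
Since $x$ is real on $\bbT$, dominated convergence shows that for $f\in L^2$ we have continuous derivatives, in the norm of $L^2$,
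\begin{equation}\label{eq:der}
\frac{d}{dt}E_tpf=iE_tqf,\qquad\frac{d}{ds}F_sqf=-iF_spf.
\end{equation}

The next result contains Theorem~\ref{th:main}(ii). The proof of sufficiency is essentially that of \cite{BT}.

\begin{theorem}\label{th:one}
Let $u=E_\tau$ and $\Lambda\subset[0,\tau]$. The set $\{E_t:t\in\Lambda\}$ is determining if and only if $\Lambda$ contains arbitrarily small positive numbers.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{le:divisor}. Suppose that $A$ is $E_{t_n}$-symmetric, where $t_n>0$ and $t_n\to0$. The union of the spaces $K_{u/E_t}$, $t>0$, is dense in $K_u$. Its intersection with the hyperplane $K_u^0$, which is the union of the spaces $K^0_{u/E_t}$, is therefore dense in $K_u^0$. Letting $n\to\infty$ in Lemma~\ref{le:forms}(iii), we see that $B$ is symmetric. For $f,g\in K^0_{u/E_t}$ and large $n$, we then have $B((E_{t_n}-1)pf,pg)=B(pf,(E_{t_n}-1)pg)$. Divide by $t_n$ and use \eqref{eq:der} and \eqref{eq:pq} to obtain $D(f,g)=0$. Hence $D=0$.
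\end{proof}

When there are two atoms, it is enough to control one compression of $A$.

\begin{lemma}\label{le:extend}
Let $\alpha,\beta>0$, $w_1=E_\alpha$, $w_2=F_\beta$, and $\theta=(w_1w_2)^2$. Suppose that $u$ is singular and divisible by $\theta^3$. If $A\in\LL(K_u)$ is $w$-symmetric for $w=1,w_1,w_2$, and its compression to $K_{u/\theta}$ belongs to $\TT_{u/\theta}$, then $A\in\TT_u$.
\end{lemma}

\begin{proof}
Let $X=K^0_{u/\theta}$. By hypothesis, $D$ vanishes on $X\times\theta X$. We show that it also vanishes on $X\times X$.

By Lemma~\ref{le:K0}(ii), $P_\theta$ maps $X$, and even each of the subspaces $K^0_{u/\theta w_j}$, onto $K_\theta$. The kernel of $P_\theta|X$ is $\theta K^0_{u/\theta^2}\subset\theta X$. Hence there is a bounded antisymmetric form $\Delta$ on $K_\theta$ such that $D(f,g)=\Delta(P_\theta f,P_\theta g)$ for $f,g\in X$. Let $T=P_\theta S|K_\theta$, and consider the norm closed linear space
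\[
\mathcal M=\{Y\in\LL(K_\theta):\Delta(Yh,k)=\Delta(h,Yk)\text{ for all }h,k\in K_\theta\}.
\]
Applying \eqref{eq:inv} to $f,g\in K^0_{u/\theta w_j}$, we find that $w_j(T)\in\mathcal M$. So $\mathcal M$ contains all polynomials in $w_j(T)$, for $j=1,2$.

The functions $w_1^2$ and $w_2^2$ generate $H^\infty$ as an ideal. Thus $K_\theta$ is the direct sum of the $T$-invariant subspaces $w_2^2K_{w_1^2}$ and $w_1^2K_{w_2^2}$. Accordingly $T=T_a\dotplus T_b$, where $T_a$ and $T_b$ are unitarily equivalent to the compressed shifts on $K_{w_1^2}$ and $K_{w_2^2}$, and have spectra $\{a\}$ and $\{b\}$. The operator $w_2(T_b)$ is nilpotent, while $w_2$ is analytic near $a$, with $w_2(a)=1$ and $w_2'(a)\ne0$. Let $\psi$ be the local inverse of $w_2$ near $1$ that satisfies $\psi(1)=a$, and set $\psi=0$ near $0$. Then $\psi(w_2(T))=T_a\dotplus0$, and this operator belongs to $\mathcal M$ by Runge's theorem. Similarly $0\dotplus T_b\in\mathcal M$, and therefore $T\in\mathcal M$. For the cyclic vector $h=P_\theta1$ of $T$, we get $\Delta(T^jh,T^kh)=\Delta(T^{j+k}h,h)$. Thus $\Delta$ is symmetric as well as antisymmetric, and $\Delta=0$.

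The hypotheses also hold for $A^*$, so $D_{A^*}$ vanishes on $X\times X$. Since $D_{A^*}(f,g)=\overline{D_A(Jg,Jf)}$ and $JX=\theta X$, the form $D=D_A$ vanishes on $\theta X\times\theta X$. It remains to see that $K_u^0=X+\theta X$. Write $f\in K_u^0$ as $f_0+\theta f_1$, with $f_0\in K_\theta$ and $f_1\in K_{u/\theta}$, and choose $k\in K_\theta$ such that $f_1-k\in X$. Then $f-\theta(f_1-k)=f_0+\theta k$ belongs to $K_{\theta^2}\cap K_u^0\subset X$.
\end{proof}

The following theorem and Theorem~\ref{th:four} together complete the proof of Theorem~\ref{th:main}(iii). The periodicity argument is of the kind introduced by Fine and Wilf \cite{FW}.

\begin{theorem}\label{th:two}
Suppose that $u$ is singular and divisible by $(E_\alpha F_\beta)^6$, where $\alpha,\beta>0$. If $0<\alpha'<\alpha$ and $\alpha'/\alpha$ is irrational, then $\{1,E_\alpha,E_{\alpha'},F_\beta\}$ is determining.
\end{theorem}

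\begin{proof}
Let $A$ have the four symmetries. For $f,g\in K^0_{u/E_{2\alpha}}$, define
\[
\varphi(t)=B(E_tpf,E_{2\alpha-t}pg),\qquad0\le t\le2\alpha.
\]
By \eqref{eq:inv}, $\varphi(t+\alpha)=\varphi(t+\alpha')=\varphi(t)$ for $0\le t\le\alpha$. Hence $\varphi$ extends to a continuous function on $\bbR$ with period $\alpha$, and the extension also has period $\alpha'$. It is therefore constant. By \eqref{eq:der} and \eqref{eq:pq},
\[
0=\varphi'(0)=icD(f,E_{2\alpha}g).
\]
So the compression of $A$ to $K_{u/E_{2\alpha}}$ is a truncated Toeplitz operator. The same is then true of its compression to the smaller space $K_{u/\theta}$, where $\theta=(E_\alpha F_\beta)^2$, and Lemma~\ref{le:extend} applies.
\end{proof}

\section{Three or four symmetries}

We begin with the optimality of the number four.

\begin{lemma}\label{le:arc}
Suppose that $\supp\nu$ is porous at $\nu$-almost every point, and let $\mu,\sigma\le\nu$ be mutually singular positive measures. For $\mu$-almost every $t$, each neighborhood of $t$ contains a closed arc, disjoint from $\supp\nu$, along which the argument of $e_\mu$ increases by $4\pi$ and that of $e_\sigma$ increases by at most $1$.
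\end{lemma}

\begin{proof}
The Poisson kernel is a superposition of indicator functions of centered arcs. Thus \eqref{eq:diff} implies that the Poisson integrals satisfy $P[\mu](rt)\to\infty$ and $P[\sigma](rt)/P[\mu](rt)\to0$ as $r\uparrow1$, for $\mu$-almost every $t$. Take such a point $t$ at which $\supp\nu$ is porous, with corresponding arcs $G_k$. Let $G_k'$ be the closed middle third of $G_k$, and let $r_k=1-|G_k|$. For $\lambda\in G'_k$ and $\zeta\in\supp\nu$, the distances $|\zeta-\lambda|$ and $|\zeta-r_kt|$ are comparable, with constants independent of $k$. Therefore the derivative of $\arg e_\mu$ along $G_k'$ satisfies
\[
|e_\mu'(\lambda)|=2\int_\bbT\frac{d\mu(\zeta)}{|\zeta-\lambda|^2}\asymp\frac{P[\mu](r_kt)}{|G_k|},
\]
and similarly for $\sigma$. So the increase of $\arg e_\mu$ along $G_k'$ tends to infinity, while $\sup_{G'_k}|e_\sigma'/e_\mu'|\to0$. For large $k$, a subarc of $G_k'$ has the required properties.
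\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iv)]
We must show that no set of three distinct divisors $w_j=e_{\mu_j}$, $j=0,1,2$, is determining. By Lemma~\ref{le:divisor}, we may assume that the measures $\mu_j$ are mutually singular. At most one of them is zero, and we number them so that $\mu_1,\mu_2\ne0$. Apply Lemma~\ref{le:arc} to the pairs $(\mu_1,\mu_0+\mu_2)$ and $(\mu_2,\mu_0+\mu_1)$, at two different points, to obtain disjoint arcs $I_1$ and $I_2$. For $j=1,2$, let $\varphi_j$ be a continuous argument of $w_j/w_0$ on $I_1\cup I_2$. Then $\varphi_j$ increases by at least $4\pi-1$ along $I_j$, and its oscillation on the other arc is at most $1$.

Since $4\pi-2>2\pi$, there are integers $n_1,n_2$ such that the functions
\[
\Phi_j(\lambda_1,\lambda_2)=\varphi_j(\lambda_1)-\varphi_j(\lambda_2)-2\pi n_j,\qquad(\lambda_1,\lambda_2)\in I_1\times I_2,
\]
have the following property: $\Phi_j$ is positive when $\lambda_j$ is one endpoint of $I_j$, and negative when it is the other. By the Poincar\'e--Miranda theorem \cite{Ku}, two continuous functions on a rectangle with this property have a common zero. At that zero, $w_j(\lambda_2)/w_j(\lambda_1)$ is independent of $j\in\{0,1,2\}$, and Lemma~\ref{le:points} applies.
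\end{proof}

The obstruction just used disappears if functions in $K_u$ cannot be evaluated boundedly at the points concerned. We need the following form of this observation.

\begin{lemma}\label{le:dense}
If $v$ is inner, $\lambda\in\bbT$, and $\liminf_{r\uparrow1}|v(r\lambda)|<1$, then $(z-\lambda)K_v^0$ is dense in $K_v$.
\end{lemma}

\begin{proof}
If $k\in K_v$ is orthogonal to $(z-\lambda)K_v^0$, then $S^*k-\bar\lambda k$ is a multiple of $S^*v$. Thus $(1-\bar\lambda z)k=c_1v+c_2$ for some constants $c_1,c_2$. Since $1/(1-\bar\lambda z)\notin L^2$, we must have $|c_1|=|c_2|$. Since $k\in H^2$, we have $(1-r)k(r\lambda)\to0$, that is, $c_1v(r\lambda)\to-c_2$. The hypothesis now forces $c_1=c_2=0$, and so $k=0$.
\end{proof}

We return to the notation of the preceding section. For $\alpha,\beta>0$ with $\alpha\beta<\pi^2$, and for nonzero integers $n,m$, set
\[
y_{nm}=\frac{\pi n}{\alpha}\bigg(1+\sqrt{1+\frac{\alpha\beta}{\pi^2nm}}\bigg),
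\]
and let $\lambda_{nm}\in\bbT\setminus\{a,b\}$ be the point at which $x=y_{nm}$. Note that $|y_{nm}|\ge\pi/\alpha$ and $y_{-n,-m}=-y_{nm}$. The same pair $E_\alpha,F_\beta$ and the same threshold $\pi^2$ occur in the density theorems of Matheson and Stessin \cite{MS} and of Hedenmalm and Montes-Rodr\'\i guez \cite{HM}, which we do not use.

\begin{theorem}\label{th:three}
Suppose that $\alpha\beta<\pi^2$, that $u$ is singular and divisible by $(E_\alpha F_\beta)^6$, and that $\liminf_{r\uparrow1}|u(r\lambda_{nm})|=0$ for all nonzero integers $n,m$. Then $\{1,E_\alpha,F_\beta\}$ is determining.
\end{theorem}

\begin{proof}
Let $A$ have the three symmetries, and set $v=u/E_\alpha F_\beta$. For $0\le t\le\alpha$ and $0\le s\le\beta$, define
\[
B_{t,s}(f,g)=B(E_tF_sf,E_{\alpha-t}F_{\beta-s}g),\qquad f,g\in K_v,
\]
and define $D_{t,s}$ on $K_v^0$ in the same way from $D$. By \eqref{eq:inv}, $B_{0,s}=B_{\alpha,s}$ and $B_{t,0}=B_{t,\beta}$. By \eqref{eq:der} and \eqref{eq:pq}, for $f,g\in K_v^0$ we have
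\[
\frac{\partial}{\partial t}B_{t,s}(pf,pg)=\frac{\partial}{\partial s}B_{t,s}(qf,qg)=icD_{t,s}(f,g).
\]
Fix $n,m\in\bbZ$, and set $\xi=2\pi n/\alpha$ and $\eta=2\pi m/\beta$. Let $\widehat B$ and $\widehat D$ be the bounded forms obtained by integrating $B_{t,s}$ and $D_{t,s}$ against $e^{-i(\xi t+\eta s)}$ over the rectangle. Integration by parts produces no boundary terms, and gives
\begin{equation}\label{eq:fourier}
c\widehat D(f,g)=\xi\widehat B(pf,pg)=\eta\widehat B(qf,qg),\qquad f,g\in K_v^0.
\end{equation}
In particular, $\widehat D=0$ if $nm=0$. If $nm\ne0$, the number $y=y_{nm}$ satisfies $y^2-\xi y=\xi/\eta$. Hence \eqref{eq:pq} and \eqref{eq:fourier} yield
\[
\widehat B\big((q-yp)f,(q+yp)g\big)=\Big(\frac1\eta+y-\frac{y^2}{\xi}\Big)c\widehat D(f,g)=0.
\]
The polynomials $q-yp$ and $q+yp$ are nonzero multiples of $z-\lambda_{nm}$ and $z-\lambda_{-n,-m}$. The function $E_\alpha F_\beta$ is analytic and unimodular at these two points, so Lemma~\ref{le:dense} applies to $v$ at both. Thus $\widehat B=0$, and again $\widehat D=0$.

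We have shown that all Fourier coefficients of the continuous function $(t,s)\mapsto D_{t,s}(f,g)$ vanish. Therefore $D_{0,0}=0$, which means that the compression of $A$ to $K_v$ belongs to $\TT_v$. The theorem follows from Lemma~\ref{le:extend}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(v)]
Let $a$ and $b$ be atoms of $\nu$, and let $I\subset\supp\nu$ be an open arc containing $a$. The set
\[
Z=\{\lambda\in\bbT:\liminf_{r\uparrow1}|u(r\lambda)|=0\}
\]
is a $G_\delta$, and it contains $\nu$-almost every point by \eqref{eq:diff}. Hence $I\setminus Z$ is meager. Choose $\beta$ and $\alpha_0$ so small that $\alpha_0\beta<\pi^2$, that $(E_{\alpha_0}F_\beta)^6$ divides $u$, and that $I$ contains all points of $\bbT$ where $|x|\ge\pi/\alpha_0$. For $0<\alpha<\alpha_0$, all the points $\lambda_{nm}$ lie in $I$. Each $y_{nm}$ is a nonconstant real analytic function of $\alpha$, so the set of $\alpha$ for which $\lambda_{nm}\notin Z$ is meager. By Baire's theorem, Theorem~\ref{th:three} applies for some $\alpha$.
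\end{proof}

Parts (iv) and (v) of Theorem~\ref{th:main} do not cover all measures. Our last example shows that no topological condition on the measure can separate the values three and four in general.

\begin{example}
Take $\alpha=\beta=1$. Let $\nu$ consist of point masses at $a$ and $b$, large enough for $(E_1F_1)^6$ to divide $e_\nu$, together with summable positive masses at all the points $\lambda_{nm}$. A singular inner function has radial limit zero at each atom, so $N(e_\nu)=3$ by Theorem~\ref{th:three}. Since
\[
0<|y_{nm}-2\pi n|\le\frac1{\pi|m|},
\]
the support of $\nu$ is countable, and every atom other than $a$ is isolated in it.

Let $\nu'$ be the image of $\nu$ under the homeomorphism of $\bbT$ given, in the coordinate $x$, by $x\mapsto\sinh x$. The support of $\nu'$ misses the arcs on which $\sinh(2\pi n+1)<x<\sinh(2\pi n+5)$. As $n\to\infty$, the lengths of these arcs are comparable to their distances from $a$. Thus $\supp\nu'$ is porous at every atom of $\nu'$, and $N(e_{\nu'})=4$.
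\end{example}

\begin{thebibliography}{99}

\bibitem{BT} H. Bercovici and D. Timotin, \emph{Truncated Toeplitz operators and complex symmetries}, Proc. Amer. Math. Soc. \textbf{146} (2018), 261--266; arXiv:1702.01222.

\bibitem{Ca} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. (2) \textbf{76} (1962), 547--559.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{GMR} S. R. Garcia, J. Mashreghi, and W. T. Ross, \emph{Introduction to model spaces and their operators}, Cambridge University Press, Cambridge, 2016.

\bibitem{GPu} S. R. Garcia and M. Putinar, \emph{Complex symmetric operators and applications}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1285--1315.

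\bibitem{HM} H. Hedenmalm and A. Montes-Rodr\'\i guez, \emph{Heisenberg uniqueness pairs and the Klein--Gordon equation}, Ann. of Math. (2) \textbf{173} (2011), 1507--1527.

\bibitem{KLP} K. Kli\'s-Garlicka, B. \L anucha, and M. Ptak, \emph{Characterization of truncated Toeplitz operators by conjugations}, Oper. Matrices \textbf{11} (2017), 807--822; arXiv:1612.04406.

\bibitem{Ku} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem{MS} A. L. Matheson and M. I. Stessin, \emph{Cauchy transforms of characteristic functions and algebras generated by inner functions}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3361--3370.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, Cambridge, 1995.

\bibitem{Sa} D. Sarason, \emph{Algebraic properties of truncated Toeplitz operators}, Oper. Matrices \textbf{1} (2007), 491--526.

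\end{thebibliography}

\end{document}
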